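\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\title{A Positivstellensatz of polynomial size for fewnomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in any fixed dimension, an exponential sum in the interior of the sparse nonnegativity cone has a certificate of positivity whose size is polynomial in the number of terms and in $\log(1/\eps)$, where $\eps$ is the relative distance to the boundary. The bound does not depend on the exponents. The certificate consists of sums of squares and nonnegative circuit polynomials, and it extends to arbitrarily many constraints. For polynomials of degree $d$ the circuits can be eliminated. This gives representations as in Hilbert's 17th problem whose number of monomials is polynomial in the number of terms, in $\log d$, and in $\log(1/\eps)$.
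\end{abstract}

\maketitle

\section{Introduction}

By Artin's solution of Hilbert's 17th problem \cite{Art27}, every nonnegative polynomial is a quotient of two sums of squares. The size of such a certificate is traditionally measured by its degree. Good bounds are known on surfaces \cite{BSSV24}, while the general bound of Lombardi, Perrucci, and Roy is a tower of five exponentials \cite{LPR20}. If the minimum of a form of degree $d$ on the sphere is at least $\eps$ times its maximum, then Reznick's uniform denominators have degree polynomial in $d$ and $1/\eps$ \cite{Rez95}; see \cite{FF21, BGH26} for sharper bounds of this kind. For a polynomial with few terms, all these bounds are at least exponential in the number of digits of the exponents.

The sparse approach to nonnegativity asks for certificates that see only the number of terms. For a finite support set $A\subset\R^n$, let $\mathcal P_A^+$ be the cone of exponential sums
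\[
f(x)=\sum_{\alpha\in A}a_\alpha e^{\langle\alpha,x\rangle}
\]
that are nonnegative on $\R^n$. The \emph{sonc-cone} $\mathcal S_A^+\subset\mathcal P_A^+$ is generated by the positive monomials and by the \emph{agiforms}, that is, the weighted inequalities of arithmetic and geometric means between monomials \cite{Rez89, IdW16, CS16}. Membership in $\mathcal S_A^+$ is a convex condition whose size is independent of the exponents. However, this certificate is incomplete. Forsg{\aa}rd and de Wolff \cite{FdW19} described the boundary of $\mathcal S_A^+$ in terms of tropical hypersurfaces, and already for univariate quartics a part of it runs through the interior of $\mathcal P_A^+$. Under suitable hypotheses, completeness is restored by multiplying $f$ with high powers of an exponential sum with positive coefficients \cite{CS16, DM22}, but then the certificates cease to be small.

We show that, in fixed dimension, a certificate can be complete for the interior of $\mathcal P_A^+$, small, and independent of the exponents, all at once. A \emph{posynomial} is an exponential sum with positive coefficients. We say that $f$ is \emph{dominated} by a posynomial $F$ if each coefficient of $f$ is, in absolute value, at most the corresponding coefficient of $F$.

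\begin{thm}\label{thm:Main}
For every $n$ there is a constant $c$ with the following property. Let $F_1,\dots,F_m$ be nonzero posynomials on $\R^n$, with arbitrary real exponents and $t$ terms in total, and let $0<\eps\le 1/2$. Then there is a set $B\subset\R^n$ with
\[
|B|\le\big(t+\log_2(1/\eps)\big)^c
\]
such that the following holds. If $g_j$ is dominated by $F_j$ for each $j$, and if
\begin{equation}\label{eqn:Margin}
\min_j\,\frac{g_j(x)}{F_j(x)}\le-\eps\qquad\text{for all }x\in\R^n,
\end{equation}
then there is an identity
\begin{equation}\label{eqn:Certificate}
1+\sigma+\tau+s_1g_1+\dots+s_mg_m=0,
\end{equation}
where $\sigma,s_1,\dots,s_m$ are sums of squares of exponential sums supported on $B$, and $\tau\in\mathcal S_B^+$.
\end{thm}

The identity \eqref{eqn:Certificate} certifies that the system $g_1\ge0,\dots,g_m\ge0$ has no solution. No compactness is assumed, and no products of constraints occur. For $m=1$ and $g_1=-f$, the theorem says that
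\[
f\ge\eps F\quad\Longrightarrow\quad sf=1+\sigma+\tau .
\]
If $F$ has support $A$ and dominates $f$, then $f\ge\eps F$ for some $\eps>0$ exactly when $f$ is an interior point of $\mathcal P^+_A$. For given $B$, finding \eqref{eqn:Certificate} is a convex feasibility problem, with semidefinite and relative entropy constraints. Thus, for fixed $n$ and $t$, convex programs of size $S$ certify all margins down to $\exp(-S^{\,\Omega(1)})$.

For polynomials, sums of squares suffice if we pay for the digits of the exponents.

\begin{thm}\label{thm:Hilbert}
For every $n$ there is a constant $c$ with the following property. Let $f=\sum a_\alpha X^\alpha\in\R[X_1,\dots,X_n]$ have $t\ge1$ terms and degree at most $d$, where $d\ge2$. Assume that $f(X)\ge\eps\sum|a_\alpha X^\alpha|$ on $\R^n$, where $0<\eps\le1/2$. Then
\[
sf=1+\sigma,
\]
where $s$ and $\sigma$ are sums of squares of Laurent polynomials that involve, altogether, at most $\big(t+\log_2d+\log_2(1/\eps)\big)^c$ monomials.
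\end{thm}

The hypothesis holds, for instance, for every form whose minimum on the unit sphere is at least $\eps\sum|a_\alpha|$. Compared with uniform denominators, the number of monomials drops exponentially in both $d$ and $1/\eps$.

Squares and circuits are both needed in Theorem~\ref{thm:Main}. Without circuits, a trinomial of degree $d$ with $\eps=1/3$ can require on the order of $\log d$ monomials (Proposition~\ref{prop:NeedCircuits}). If, instead, the multiplier must be a posynomial and the product must be sonc, then a sum with five terms can require on the order of $\eps^{-1/4}$ monomials, however the exponents of the multiplier are chosen (Proposition~\ref{prop:NeedSquares}).

\begin{remark}[What is not proved]
We say nothing about points on the boundary of $\mathcal P_A^+$. We do not know whether Theorem~\ref{thm:Hilbert} holds with a bound independent of $\eps$; compare the complexity questions of \cite{BRS09}. We count monomials and make no claim on bit complexity. Our constants $c$ grow quickly with $n$.
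\end{remark}

Let us describe the proof and its sources. As in \cite{FdW19}, the geometry is tropical: we cut $\R^n$ into polyhedra according to the sizes of the terms. On each polyhedron the problem becomes one about polynomials of low degree on a cube. There we use case distinctions in the style of \cite{LPR20}, along a cylindrical covering inspired by \cite{Col75, BN19}. The Taylor errors are certified by interpolating exponents on dyadic grids. Finally, the local certificates are multiplied by single monomials with very large exponents, and added. Large exponents cost nothing when one counts terms, and agiforms absorb the errors. Agiforms restricted to a convex set were introduced in \cite{MCW21}, and a different hierarchy combining squares and circuits appears in \cite{DW26}.

\subsection{Disposition}
Conventions are fixed in \S\ref{sec:Prelim}. Polynomials on a cube are treated in \S\ref{sec:Cube}. We construct the polyhedra in \S\ref{sec:Charts} and the local certificates in \S\ref{sec:Local}. These are patched together in \S\ref{sec:Patching}, which proves both theorems. The lower bounds are in \S\ref{sec:Lower}.

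\section{Preliminaries on certificates}\label{sec:Prelim}

We treat two settings at once.
\begin{itemize}
\item In the \emph{real setting}, $\Gamma=\R^n$ and $N=t+\log_2(1/\eps)$.
\item In the \emph{integral setting}, $\Gamma=\Z^n$, the exponents of the $F_j$ lie in $\Z^n\cap[-d,d]^n$, and $N=t+\log_2(1/\eps)+\log_2d$.
\end{itemize}
A quantity is \emph{bounded} if it is bounded in terms of $n$, and \emph{polynomial} if it is at most $N^c$ with $c$ bounded. Auxiliary parameters, such as $K$ and $L$ below, may be any polynomial positive integers. The exponent in the conclusion of a lemma then depends on the exponents in its hypotheses. The lemmas are nested only a bounded number of times. An integer vector is \emph{short} if it has polynomially many digits.

A \emph{$\Gamma$-form} is an affine function on $\R^n$ whose linear part lies in $\Gamma$, and a \emph{monomial} is the exponential of a $\Gamma$-form. All exponential sums have exponents in $\Gamma$. Let $\Sigma$ be the set of finite sums of elements $\mu p^2$, with $\mu$ a monomial and $p$ an exponential sum. In the integral setting put $\cC=\Sigma$. In the real setting let $\cC$ be the cone generated by $\Sigma$ and all agiforms. The cone $\Sigma$ is closed under products, and $\cC$ is closed under multiplication by posynomials.

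The \emph{size} of a representation of an element of $\cC$ is the number of exponents that occur in the $\mu$, in the $p$, and in the agiforms. We write
\[
p\preceq q
\]
if $q-p$ has a representation in $\cC$ of polynomial size. Polynomial size is preserved by sums of polynomially many elements, and by products of boundedly many elements of $\Sigma$.

A Laurent polynomial in one monomial $y$ that is nonnegative for $y>0$ has the form $\sigma_0+y\sigma_1$, with $\sigma_0,\sigma_1$ sums of squares. So it lies in $\Sigma$, with size linear in its degree. For one inequality we need a better bound. It is essentially the bound on mediated sequences of Wang and Magron \cite{WM20}.

\begin{lemma}\label{lem:Segment}
Let $y$ be a monomial, and let $0\le a\le q$ be integers. Then $1+y^q-y^a$ has a representation in $\Sigma$ of size $O(\log^2(q+2))$.
\end{lemma}

\begin{proof}
We bound $y^a$ by a convex combination of $1$ and $y^q$, by induction on $q$. We use only the inequalities $2y^b\le y^{b-h}+y^{b+h}$ with $b,h\in\Z$, which come from $\Sigma$. Assume $0<a<q$. If $q$ is even, we use $2y^{q/2}\le1+y^q$ and apply induction to a half of $[0,q]$ that contains $a$.

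If $q$ is odd, we may assume by symmetry that $a$ is even. Using $2y^a\le1+y^{2a}$ at most $\log_2q$ times, we may also assume that $a>q/2$. Now $2y^a\le y^q+y^{2a-q}$. Induction on the interval $[0,a]$ gives $y^{2a-q}\le\theta+(1-\theta)y^a$ with $\theta\in[0,1]$. Hence $(1+\theta)y^a\le y^q+\theta$. In every two steps the length of the interval is at least halved.
\end{proof}

For a finite list $\cG$ in a commutative ring, the \emph{preordering} $T(\cG)$ consists of the elements $\sum_{I\subset\cG}\sigma_I\prod_{g\in I}g$, where the $\sigma_I$ are sums of squares. The standard rule for a case distinction on the sign of $h$ is that, for $a,b,a',b'\in T(\cG)$,
\begin{equation}\label{eqn:Split}
-1=a+hb=a'-hb'\quad\Longrightarrow\quad-1=a+a'+aa'+h^2bb' .
\end{equation}

\section{Polynomials on a cube}\label{sec:Cube}

In this section we consider real polynomials in $u_1,\dots,u_n$. Let $\|P\|$ be the sum of the absolute values of the coefficients of $P$. We call $P$ \emph{moderate} if $\deg P$ and $\log_2\|P\|$ are polynomial.

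All lists $\cG$ consist of boundedly many moderate polynomials. The \emph{complexity} of a representation in $T(\cG)$ is the largest of the numbers $\deg\sigma_I$ and $\log_2\|\sigma_I\|$. A \emph{moderate member} of $T(\cG)$ is an element with a representation of polynomial complexity. We call $\cG$ \emph{refutable} if $-1$ is a moderate member of $T(\cG)$.

Under a product, or an application of \eqref{eqn:Split}, complexities add up to a polynomial error. Hence a chain of polynomially many such operations preserves moderation. In particular, the identity
\begin{equation}\label{eqn:Product}
2(AB\pm ab)=(A+a)(B\pm b)+(A-a)(B\mp b)
\end{equation}
gives the following. If $z_1,\dots,z_r$ and $H$ are moderate, then
\begin{equation}\label{eqn:NormRule}
\|H\|+H(z_1,\dots,z_r)\ \text{ is a moderate member of }\ T(1\pm z_1,\dots,1\pm z_r).
\end{equation}
We also use Cauchy's estimate. If $|H|\le M$ on the complex polydisc of radius $2n$, then $\|H\|\le2M$, and $\|H\|\le M$ if moreover $H(0)=0$.

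\begin{definition}
A \emph{box} in $\R^r$ is a system of coordinates
\[
z_i=\big(u_i-W_i(z_1,\dots,z_{i-1})\big)/b_i,\qquad i=1,\dots,r,
\]
where the $W_i$ are moderate, $b_i>0$, and $|\log b_i|$ is polynomial. Its \emph{center} is the real point $z=0$.
\end{definition}

The $z_i$ are moderate polynomials in $u$, and conversely. When a box is given, we regard all polynomials as functions of $z$.

\begin{lemma}\label{lem:Boxes}
Let $r\le n$, let $P_1,\dots,P_m$ be polynomially many moderate polynomials in $u_1,\dots,u_r$, and let $L\ge2n$. There are polynomially many boxes in $\R^r$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item On the complex polydisc $|z_i|\le L$ of each box, we have $|u_i|\le3$ for all $i\le r$, and $|P_j-P_j(0)|\le\big(|P_j(0)|+2^{-L}\big)/4$ for all $j$.
\item Let $\cG$ be a list that contains $1\pm u_1,\dots,1\pm u_r$. If $\cG\cup\{1\pm z_1,\dots,1\pm z_r\}$ is refutable for every box, then $\cG$ is refutable.
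\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $r$. The case $r=0$ is trivial. Write $u=(u',u_r)$.

\smallskip
\underline{Step 1}: \emph{Separating the roots.}
Let $q=1+\max_j\deg P_j$ and $e=mq+2$. Put $E=3^q+me^2$ and $\kappa=2^{-L}/(16E)$. With a parameter $v$, define
\[
A_j=u_r^q+\kappa^{-1}P_j+jv,\qquad \Phi=(u_r^2+1)A_1\cdots A_m .
\]
Then $\Phi$ is monic of degree $e$ in $u_r$. Let $\Delta_v(u')$ be its discriminant.

As $v\to\infty$, the roots of $A_j$ are $v^{1/q}(\zeta+o(1))$ with $\zeta^q=-j$. These numbers $\zeta$ are distinct and nonzero, and they do not depend on the coefficients of the $P_j$. The discriminant is an integer polynomial in $v$ and the coefficients of the $\kappa^{-1}P_j$. So, as a polynomial in $v$, it has some degree $k\le e^2$, and its leading coefficient is a nonzero integer. Taking the $k$-th finite difference, we find
\[
\max_{v=0,\dots,k}|\Delta_v(u')|\ge2^{-k}\qquad\text{for all }u'.
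\]

Apply the induction hypothesis to $\Delta_0,\dots,\Delta_k$, with a polynomial parameter $L'\ge\max(k,2L)$ to be chosen. Fix one of the resulting boxes $z'$, and choose $v\in\{0,\dots,k\}$ with $|\Delta_v(0)|\ge2^{-k}$. Then $|\Delta_v|\ge2^{-k-1}$ on the polydisc of radius $L'$. Hence the roots $\theta_1,\dots,\theta_e$ of $\Phi$ are holomorphic there. Since $|u_i|\le3$ for $i<r$, there is a polynomial $L_1$, independent of $L'$, such that $|\theta_j|\le2^{L_1}$ and $|\theta_j-\theta_l|\ge2^{-L_1}$ for $j\ne l$.

Put $\gamma=1/(16q(3+20L))$ and $\delta_j=\theta_j-\theta_j(0)$. The real part of $\log(\theta_j-\theta_l)$ is $O(L_1)$. By the Borel--Carath\'eodory inequality on complex lines through the center, a large enough polynomial $L'$ ensures that
\begin{equation}\label{eqn:Rigid}
|\delta_j-\delta_l|\le\gamma\,|\theta_j(0)-\theta_l(0)|\qquad\text{for }|z'_i|\le L .
\end{equation}

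\smallskip
\underline{Step 2}: \emph{Walls that follow the roots.}
Put $\kappa_1=2^{-q(L_1+2)}$. For $\xi\in[-3,3]$ let
\[
\varrho_j(\xi)=\max\big(\kappa_1,|\xi-\theta_j(0)|\big),\qquad\varrho(\xi)=\min_j\varrho_j(\xi).
\]
Let $\theta_l(0)$ be a root nearest to $\xi$. As $\Phi$ is real, $\overline{\theta_l(\bar z')}$ is also a root $\theta_{l'}$, and $\theta_{l'}(0)$ is equally near. The function $\xi+(\delta_l+\delta_{l'})/2$ has real Taylor coefficients. Truncate it at polynomial degree, with error at most $\gamma\kappa_1$ for $|z_i'|\le L$, and call the result $W_\xi$. It is moderate. Since $|\theta_l(0)-\theta_j(0)|\le2|\xi-\theta_j(0)|$, and likewise for $l'$, \eqref{eqn:Rigid} gives
\begin{equation}\label{eqn:Wall}
|W_\xi-\xi-\delta_j|\le3\gamma\varrho_j(\xi)\qquad\text{for all }j\text{ and }|z'_i|\le L.
\end{equation}

Put $\xi_0=-2$ and $\xi_{i+1}=\xi_i+\gamma\varrho(\xi_i)$, and stop at the first $\xi_p\ge2$. The constant $\sqrt{-1}$ is among the roots, so $\varrho(\xi_i)\le3$. The function $\varrho$ is $1$-Lipschitz. Hence each step contributes at least $\gamma/2$ to the integral $\int_{-3}^3d\xi/\varrho(\xi)=O(e\log(1/\kappa_1))$, and $p$ is polynomial. For each $i<p$ we extend $z'$ to a box by
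\[
z_r=(u_r-W_{\xi_i})/b,\qquad b=20\gamma\varrho(\xi_i).
\]

\smallskip
\underline{Step 3}: \emph{Proof of} (a).
On the polydisc of radius $L$, \eqref{eqn:Wall} gives
\[
\big|(u_r-\theta_j)-(\xi_i-\theta_j(0))\big|\le(3+20L)\gamma\,\varrho_j(\xi_i)=\varrho_j(\xi_i)/(16q).
\]
Taking $\theta_j=\sqrt{-1}$, we get $|u_r|\le3$. Now consider the $q$ linear factors of one of the polynomials $A_l$. If each has absolute value at least $\kappa_1$ at the center, then $|A_l-A_l(0)|\le|A_l(0)|/8$. Otherwise one factor is at most $2\kappa_1$ on the whole polydisc, and $|A_l|\le1$. In both cases $|A_l-A_l(0)|\le|A_l(0)|/8+2$. Since $|P_l-\kappa A_l|\le\kappa E$, we obtain $|P_l-P_l(0)|\le|P_l(0)|/8+4\kappa E$. This gives (a).

\smallskip
\underline{Step 4}: \emph{Proof of} (b).
By induction, it suffices to refute $\cG'=\cG\cup\{1\pm z_1,\dots,1\pm z_{r-1}\}$ for each box $z'$. Put $h_i=u_r-W_{\xi_i}$.

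By \eqref{eqn:Wall} for the root $\sqrt{-1}$, we have $\|W_{\xi_i}-\xi_i\|\le18\gamma\le1/2$. Together with \eqref{eqn:NormRule} and the constraints $1\pm u_r$, this refutes $\cG'\cup\{-h_0\}$ and $\cG'\cup\{h_p\}$.

By \eqref{eqn:Wall} for a root nearest to $\xi_i$, we have $|W_{\xi_{i+1}}-W_{\xi_i}|\le10\gamma\varrho(\xi_i)$ on the polydisc. So $\|W_{\xi_{i+1}}-W_{\xi_i}\|\le b$. By \eqref{eqn:NormRule},
\[
1+z_r=1+\frac{h_i}b\qquad\text{and}\qquad1-z_r=\frac{-h_{i+1}}b+\Big(1-\frac{W_{\xi_{i+1}}-W_{\xi_i}}b\Big)
\]
are moderate members of $T(\cG'\cup\{h_i,-h_{i+1}\})$. The hypothesis of (b) now shows that this list is refutable. Applying \eqref{eqn:Split} with $h=h_p,\dots,h_1$, we refute $\cG'\cup\{h_i\}$ for $i=p-1,\dots,0$. One more application, with $h=h_0$, refutes $\cG'$.
\end{proof}

\begin{prop}\label{prop:Cube}
Let $P_1,\dots,P_m$ be polynomially many moderate polynomials with $\min_jP_j\le-2^{-L}$ on $[-3,3]^r$. Then
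\[
1+a+s_1P_1+\dots+s_mP_m=0
\]
for moderate sums of squares $s_j$ and a moderate member $a$ of the preordering $T=T(1\pm u_1,\dots,1\pm u_r)$.
\end{prop}

\begin{proof}
We first reduce to one polynomial, using a rational function of Newman's type \cite{New64}. After scaling and enlarging $L$, assume that $|P_j|\le1$ on $[-3,3]^r$. Choose a polynomial $l$ with $2^{-l}\le2^{-L}/(4m)$, and put
\[
p(\xi)=\prod_{i=0}^l(\xi+2^{-i})^{2l},\qquad\chi(\xi)=\frac{p(-\xi)}{p(\xi)+p(-\xi)} .
\]
Then $0\le\chi\le1$, and $\chi\ge1/2$ for $\xi\le0$. For $2^{-l}\le\xi\le1$, all the quotients $|\xi-2^{-i}|/(\xi+2^{-i})$ are at most $1$, and one of them is at most $1/3$. So $\chi(\xi)\le3^{-2l}$ there. Thus $\xi\chi(\xi)\le2^{-l}$ on $[-1,1]$, and $-\sum_j\chi(P_j)P_j\ge2^{-L}/4$ on $[-3,3]^r$.

The denominator of $\chi$ is a sum of two squares and is at least $p(0)$. Clearing denominators, we obtain moderate sums of squares $\lambda_j$ and a polynomial $L'\ge2n$ such that $P=-\sum_j\lambda_jP_j\ge2^{-L'}$ on $[-3,3]^r$.

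Apply Lemma~\ref{lem:Boxes} to $P$ and $L'$. The center of each box lies in $[-3,3]^r$. Hence, in the coordinates of the box, $P(0)\ge2^{-L'}$ and $\|P-P(0)\|\le P(0)/2$. By \eqref{eqn:NormRule}, the list $\{-P,1\pm z_1,\dots,1\pm z_r\}$ is refutable. Therefore $bP=1+a'$ for moderate members $a',b$ of $T$. With $Q=1+a'+b$ we get
\[
Q^2P=(1+a'+b)(1+a'+P^2b)\in1+T.
\]
Take $s_j=Q^2\lambda_j$.
\end{proof}

\section{Tropical charts}\label{sec:Charts}

From now on, $g_j$ is dominated by $F_j$ and \eqref{eqn:Margin} holds. We fix
\[
\rho=\frac1{600n},\qquad\eps'=\frac{\eps}{8t}.
\]

\begin{prop}\label{prop:Charts}
The space $\R^n$ is covered by polynomially many full-dimensional polyhedra $D$, each with polynomially many facets. For each $D$ there are monomials $\mu_1,\dots,\mu_m$ and $y_1=e^{w_1},\dots,y_r=e^{w_r}$, with $r\le n$, such that the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
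\item We have $|w_i|\le\rho$ on $D$.
\item We have $g_j/\mu_j=E_j(y)+R_j$. Here $E_j$ is a sum of at most $t$ terms $a\,y^\lambda$ with $|a|\le1$ and $\lambda\in(-1,1)^r$. The sum $R_j$ has at most $t$ terms, each of absolute value at most $\eps'$ on $D$.
\item We have $\min_jE_j(1+u)\le-\eps/2$ for all $u\in\R^r$ with $|u_i|\le1/(2n)$.
\item In the integral setting, the facets of $D$ have short normals, and the $w_i$ have short linear parts. There are polynomial integers $k_i$ such that $2^{-k_i}w_i$ is a $\Gamma$-form and $2^{k_i}\lambda_i\in\Z$ for all $\lambda$ in \textup{(b)}.
\end{enumerate}
The polyhedra, the monomials, and the vectors $\lambda$ depend only on $F_1,\dots,F_m$ and $\eps$.
\end{prop}

We call each $D$ a \emph{chart}. The point of (c) is that it holds on a cube much larger than the image of $D$.

\begin{proof}
Let $0<\eta\le1$ be a constant depending only on $n$, fixed below. For every logarithm $\ell$ of a quotient of two terms of the same $F_j$, consider the hyperplanes $\ell=i\eta$ with $i\in\Z$ and $|i\eta|\le1+\log(1/\eps')$. Those with $i=0$ contain the tropical hypersurfaces of the $F_j$. As $n$ is fixed, this arrangement has polynomially many closed full-dimensional cells. Let $C$ be one of them.

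On $C$, each $F_j$ has a largest term $\mu_j$. Write $F_j/\mu_j=\sum_\alpha e^{\ell_\alpha}$ and $g_j/\mu_j=\sum_\alpha a_\alpha e^{\ell_\alpha}$. Then $\ell_\alpha\le0$ on $C$, and $|a_\alpha|\le1$. Collect the terms with $e^{\ell_\alpha}\le\eps'$ on $C$ in $R_j$. Call the other forms $\ell_\alpha$ \emph{active}, and collect their terms in $E_j$. An active form varies by at most $\eta$ on $C$.

Let $U$ be the span of the linear parts of all active forms, for all $j$. Put
\[
C^+=\{\,x\mid\text{some }x'\in C\text{ has }|\ell_\alpha(x)-\ell_\alpha(x')|\le\eps'\text{ for all active }\ell_\alpha\,\}.
\]
For such $x$ and $x'$ we have $|E_j(x)-g_j(x')/\mu_j(x')|\le2t\eps'$. Since $F_j\ge\mu_j$, \eqref{eqn:Margin} gives
\begin{equation}\label{eqn:Enlarged}
\min_jE_j\le-\eps/2\qquad\text{on }C^+.
\end{equation}

By $n$ rounds of Fourier--Motzkin elimination, $C^+$ is defined by polynomially many nonconstant affine inequalities $\varphi\ge0$. In the integral setting they have short normals. Their linear parts lie in $U$, since $C^+$ is invariant under translation by $U^\perp$. Scale each $\varphi$ so that its linear part has norm one, for the norm on $U$ whose unit ball is the symmetric convex hull of the active linear parts. Then $\varphi\ge\eps'$ on $C$, and $\varphi$ varies by at most $\eta$ on $C$.

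Cut $C$ along all hyperplanes $\varphi=\eps'(1+\eta)^i$ with $i\ge0$ and $\eps'(1+\eta)^i\le2$. The full-dimensional pieces are the charts. Fix a chart $D$ and a point $x_0\in D$. Let $V$ consist of the forms
\[
\ell_\alpha-\ell_\alpha(x_0)\quad(\ell_\alpha\text{ active})\qquad\text{and}\qquad\big(\varphi-\varphi(x_0)\big)/\varphi(x_0).
\]
Each of them is at most $\eta$ in absolute value on $D$. Identify the elements of $U$ with affine forms vanishing at $x_0$. Let $|\cdot|_V$ be the norm on $U$ whose unit ball is the convex hull of $\pm V$. Then $|w|\le\eta|w|_V$ on $D$ for all $w\in U$.

There are a constant $c_0\ge1$, depending only on $n$, and a basis $b_1,\dots,b_r$ of $U$ such that
\[
|\xi_i|\,|b_i|_V\le c_0\,|\xi_1b_1+\dots+\xi_rb_r|_V\quad\text{for all }\xi\in\R^r,\qquad\text{and}\qquad|b_i|_V\le c_0 .
\]
To see this, approximate the norm by a Euclidean one using John's theorem. In the real setting, take an orthonormal basis. In the integral setting, take a reduced basis of the lattice $U\cap\Z^n$, that is, one for which the product of the lengths is at most a bounded multiple of the covolume \cite{LLL82}. This gives the first inequality. The second follows, because for each $i$ some active form has a nonzero integer as its $i$-th coordinate.

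Let $w_i=2^{k_i}b_i$, where the integer $k_i\ge1$ is determined by $c_0<|w_i|_V\le2c_0$. Every element of $V$ equals $\sum\lambda_iw_i$ with $|\lambda_i|<1$, which gives (b). The choice $\eta=\rho/(2c_0)$ gives (a). In the integral setting, the elements of $V$ have Euclidean length $O(d/\eps')$. Hence so do the $w_i$, and (d) follows.

Finally, let $|u_i|\le1/(2n)$. As the $w_i$ are independent, there is an $x$ with $y(x)=1+u$. Then $|w_i(x)|\le1/n$, so $|\varphi(x)-\varphi(x_0)|\le\varphi(x_0)$ for every $\varphi$. Thus $x\in C^+$, and (c) follows from \eqref{eqn:Enlarged}.
\end{proof}

\section{Certificates on a chart}\label{sec:Local}

Fix a chart $D$, and put $u_i=y_i-1$. For an exponential sum $p$, let $\|p\|_D$ be the sum, over its terms, of the suprema of their absolute values on $D$. In the integral setting, all exponents that occur in this section are visibly short.

\begin{definition}
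An exponential sum $q$ is \emph{$\delta$-small} if $\pm q\preceq H$ for some posynomial $H$ with polynomially many terms and $\|H\|_D\le\delta$.
\end{definition}

Thus smallness is a certified property. It is subadditive. If $p$ has polynomially many terms and $q$ is $\delta$-small, then $p$ is $\|p\|_D$-small and $pq$ is $\delta\|p\|_D$-small. If $p$ is a moderate polynomial in $u$, then $\log_2\|p\|_D$ is polynomial.

\begin{example}\label{ex:Monomial}
Let $\mu$ be a monomial with $\mu\le1$ on $D$. Iterating $1-\mu=\frac12(1-\mu)^2+\frac12(1-\mu^2)$, we get
\[
1-\mu=\sum_{i=0}^{K-1}2^{-i-1}\big(1-\mu^{2^i}\big)^2+2^{-K}\big(1-\mu^{2^K}\big).
\]
So $1-\mu$ is a sum of $K$ squares, up to a $2^{1-K}$-small error.
\end{example}

\begin{lemma}\label{lem:Powers}
If $|\beta|$ is polynomial, then $u^\beta$ is $(6\rho)^{|\beta|}$-small.
\end{lemma}

\begin{proof}
Put $H_i=\rho\,(y_i^{1/\rho}+y_i^{-1/\rho})$, so that $\|H_i\|_D\le6\rho$. For real $w$ we have $|e^w-1|\le|w|e^{|w|}\le\rho e^{|w|/\rho}$. Hence $H_i^{\beta_i}\pm u_i^{\beta_i}$ are Laurent polynomials in $y_i$, of polynomial degree, that are nonnegative for $y_i>0$. They lie in $\Sigma$, and we multiply them using \eqref{eqn:Product}.
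\end{proof}

\begin{lemma}\label{lem:Root}
Let $P$ be a real polynomial in $u$ of polynomial degree, with $P(0)>0$. Assume that $P$ has no zeros on the complex polydisc $|u_i|\le1/(12n)$, and that $|P|$ is bounded there in terms of $n$. Then for every $K$ there is a moderate polynomial $q$ such that $P-q^2$ is $2^{-K}$-small.
\end{lemma}

\begin{proof}
Let $q$ be the part of degree less than $K'$ of the Taylor series of $\sqrt P$. Then $P-q^2$ has no terms of degree less than $K'$. By Cauchy's estimate, its coefficient of $u^\beta$ is $O((24n)^{|\beta|})$. Since $24n\cdot6\rho\le1/4$, Lemma~\ref{lem:Powers} shows that $P-q^2$ is $O(2^{-K'})$-small.
\end{proof}

We next certify Taylor's theorem for $y^\lambda$. One could treat the error as a polynomial in a high root of $y$, but its degree would be exponential. We therefore pass through all intermediate roots.

\begin{lemma}\label{lem:Taylor}
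Let $\lambda$ be as in Proposition~\textup{\ref{prop:Charts}}. For every $K$ there is a moderate polynomial $J(u)$ such that $y^\lambda-J(u)$ is $2^{-K}$-small, and $|(1+u)^\lambda-J(u)|\le2^{-K}$ on the complex polydisc $|u_i|\le1/2$.
\end{lemma}

\begin{proof}
It suffices to treat one variable, with errors $O(2^{-K})$ and $K$ even. Indeed, we can then replace the factors of $y^\lambda$ one at a time, choosing each precision to compensate for the norms of the preceding approximants.

First we make $\lambda$ dyadic. In the integral setting, $\lambda\in2^{-k}\Z$ with $k$ polynomial, by (d). In the real setting, put $k=K$ and $\delta=2^{-k}$. Round $\lambda$ towards zero to $\lambda'\in\delta\Z$, and put $Z=y^{\lambda-\lambda'}$. The agiforms $1-\delta+\delta Z^{\pm1/\delta}-Z^{\pm1}$ and $Z+Z^{-1}-2$ give
\[
\pm(Z-1)\preceq\delta\,(Z^{1/\delta}+Z^{-1/\delta}).
\]
So $y^\lambda-y^{\lambda'}$ is $O(\delta)$-small. It is also $O(\delta)$ on the disc. Thus in both settings we may assume that $\lambda\in2^{-k}\Z$ and that $y^{2^{-k}}$ is a monomial.

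For $h=1,\frac12,\dots,2^{-k}$, round $\lambda$ towards zero to $b_h\in h\Z$, and put
\[
J_h=y^{b_h}\sum_{j=0}^{K-1}\binom{(\lambda-b_h)/h}{j}(y^h-1)^j .
\]
The binomial coefficients are at most one in absolute value. Each $J_h-y^\lambda$ vanishes to order at least $K$ at $y=1$. For $h=2^{-k}$ we have $J_h=y^\lambda$. For $h=1$ we obtain the Taylor polynomial $J=J_1$ of $(1+u)^\lambda$, whose error on the disc is at most $2^{1-K}$.

Let $h\le1/2$ and $Y=y^h$. Then $J_h-J_{2h}=y^{b_{2h}-h}R(Y)$, where $R$ is a polynomial with $\deg R\le2K$ and $\|R\|\le2^{K+1}$. It factors as $(Y-1)^KR_1(Y)$. Since $R_1$ is the truncation of the series $R(Y)(1-Y)^{-K}$ at degree $K$, we have
\[
\|R_1\|\le\binom{2K}K\|R\|\le2\cdot8^K .
\]
From $(Y+1)^2\ge4Y$ we get $(Y-1)^K\preceq2^{-K}Y^{-K/2}(Y^2-1)^K$, an inequality of degree $O(K)$ in $Y$. Iterating it at most $k$ times gives
\[
(y^h-1)^K\preceq h^Ky^{-K(1-h)/2}\,u^K .
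\]
The left side is a square. Hence $\pm(J_h-J_{2h})\preceq H\,u^K$ for a posynomial $H$ in $y$ whose exponents lie in $[-2K,2K]$ and whose coefficients sum to at most $2(8h)^K$. By Lemma~\ref{lem:Powers}, the difference $J_h-J_{2h}$ is $2(48h\rho e^{2\rho})^K$-small. The sum of these bounds over all $h\le1/2$ is less than $2^{-K}$.
\end{proof}

\begin{prop}\label{prop:Local}
For every $K$ there are $\sigma_D,s_{D,1},\dots,s_{D,m}\in\Sigma$, of polynomial size, such that $1+\sigma_D+\sum_js_{D,j}\,g_j$ is $2^{-K}$-small.
\end{prop}

\begin{proof}
Lemma~\ref{lem:Taylor} gives moderate polynomials $P_j(u)$ with $|P_j(u)-E_j(1+u)|\le\eps/32$ on the polydisc $|u_i|\le1/2$. By Proposition~\ref{prop:Charts}(c), we have $\min_j(P_j+\eps/4)\le-\eps/8$ for real $u$ with $|u_i|\le1/(2n)$. Apply Proposition~\ref{prop:Cube} in the variables $6nu_i$. We obtain $1+a+\sum_js_j(P_j+\eps/4)=0$, where $a$ is a moderate member of $T(1\pm6nu_1,\dots,1\pm6nu_r)$. We rewrite this as
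\begin{equation}\label{eqn:LocalIdentity}
1+\sum_j\frac{s_j}{\mu_j}\,g_j+a+\sum_js_j\Big(\frac\eps8+P_j-E_j\Big)+\sum_js_j\Big(\frac\eps8-R_j\Big)=0 .
\end{equation}

For any sufficiently large polynomial $K'$, each of the following differs from an element of $\Sigma$ of polynomial size by a $2^{-K'}$-small error.
\begin{itemize}
\item Each product of constraints $1\pm6nu_i$ that occurs in $a$. This is Lemma~\ref{lem:Root}.
\item The sum $\eps/8+P_j-E_j$. By Lemma~\ref{lem:Taylor}, we can replace $E_j$ by a polynomial at a small error. The result has real part at least $\eps/16$ on the polydisc, and Lemma~\ref{lem:Root} applies.
\item The sum $\eps/8-R_j$. It is a nonnegative constant plus at most $t$ summands $\eps'(1\pm\mu)$ with $\mu\le1$ on $D$. Example~\ref{ex:Monomial} applies.
\end{itemize}
In \eqref{eqn:LocalIdentity} these expressions are multiplied by moderate sums of squares, which were chosen before $K'$. So a large enough polynomial $K'$ makes the total error $2^{-K}$-small. Take $s_{D,j}=s_j/\mu_j$.
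\end{proof}

\begin{remark}\label{rem:Uniform}
The exponents used above can be listed without knowing the coefficients of the $g_j$. The polynomials in $u$ have an a priori degree bound, and we list all exponents $y^\beta$ up to that bound. The remaining exponents come from Lemmas~\ref{lem:Powers} and~\ref{lem:Taylor} and from Example~\ref{ex:Monomial}, where they depend only on the chart and the $F_j$, and from boundedly many products. The list has polynomial size.
\end{remark}

\section{Patching the certificates}\label{sec:Patching}

Consider the arrangement of all facet hyperplanes of all charts. For each hyperplane choose one defining $\Gamma$-form $h$, with short linear part in the integral setting. There are polynomially many closed full-dimensional cells $Z$, and each lies in some chart $D(Z)$. For a positive integer $M$, put
\[
\mu_Z=\exp\Big(M\sum_{h\ge0\text{ on }Z}h\Big),\qquad G=\sum_Z\mu_Z .
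\]
The tropical hypersurface of $G$ is the arrangement itself, and $\mu_Z$ is the largest term on $Z$. The next lemma turns a bound on one cell into a global certificate.

\begin{lemma}\label{lem:Penalty}
Let a finite subset of $\Gamma$ be given, consisting of short vectors in the integral setting. There is an $M$ such that
\[
\mu_Z\,\nu\preceq(n+1)\,G
\]
for every cell $Z$ and every monomial $\nu$ that has its exponent in this set and satisfies $\nu\le1$ on $Z$.
\end{lemma}

\begin{proof}
By linear programming duality, $-\log\nu=\kappa_0+\kappa_1h_1+\dots+\kappa_lh_l$ with all $\kappa_i\ge0$. Here $h_1,\dots,h_l$ are, up to sign, the chosen forms of facets of $Z$. They are nonnegative on $Z$, and their linear parts are independent, so $l\le n$. Put $v_i=e^{-h_i}$ and $Y=e^{\kappa_0}\nu=\prod v_i^{\kappa_i}$.

Crossing the facet $h_i=0$ changes exactly one sign. So $\mu_Zv_i^M$ is the term of $G$ that belongs to the adjacent cell. It therefore suffices to show that
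\[
Y\preceq n+1+v_1^M+\dots+v_l^M .
\]
Only finitely many vectors $(\kappa_1,\dots,\kappa_l)$ can occur. In the real setting, take $M>\sum_{i\ge1}\kappa_i$ for all of them, and use the agiform
\[
\Big(1-\sum_{i\ge1}\frac{\kappa_i}M\Big)+\sum_{i\ge1}\frac{\kappa_i}M\,v_i^M-Y .
\]

In the integral setting, Cramer's rule gives $\kappa_i=p_i/q$ for $i\ge1$, with short integers $p_i\ge0$ and $q\ge1$. Lemma~\ref{lem:Segment} gives $Y\preceq1+\prod v_i^{p_i}$. Repeated use of $ab\preceq a^2+b^2$ bounds the product by $\sum v_i^{p_i'}$, where $p_i'\le2^np_i$. (If $l=0$, then $Y=1$ and there is nothing to prove.) Take a short integer $M$ that exceeds all possible $p_i'$. Then $v_i^{p_i'}\preceq1+v_i^M$, again by Lemma~\ref{lem:Segment}.
\end{proof}

\begin{thm}\label{thm:Both}
In both settings, there are $s_1,\dots,s_m\in\Sigma$ and $\omega\in\cC$, of polynomial size, such that
\[
1+\omega+s_1g_1+\dots+s_mg_m=0 .
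\]
Their exponents lie in a set of polynomial size that depends only on $F_1,\dots,F_m$ and $\eps$.
\end{thm}

\begin{proof}
Let $S$ be the number of cells, and choose a polynomial $K$ with $(n+1)S\,2^{-K}\le1/2$. For each chart, Proposition~\ref{prop:Local} gives
\[
1+\sigma_D+\sum_js_{D,j}\,g_j\preceq H_D,
\]
where $H_D$ is a posynomial with $\|H_D\|_D\le2^{-K}$. Choose $M$ by Lemma~\ref{lem:Penalty}, for all the exponents listed in Remark~\ref{rem:Uniform}. Applying the lemma to each term of $H_{D(Z)}$, divided by its supremum on $D(Z)$, we get $\mu_ZH_{D(Z)}\preceq(n+1)2^{-K}G$.

Multiply the inequality for $D(Z)$ by $\mu_Z$, and sum over all cells. The result is
\[
G+\sum_Z\mu_Z\sigma_{D(Z)}+\sum_j\Big(\sum_Z\mu_Zs_{D(Z),j}\Big)g_j\preceq\frac G2 .
\]
Subtract $G/2$ from both sides, and divide by one term of $G/2$. The other terms of $G/2$ lie in $\Sigma$, so we obtain the identity. The last claim follows from Remark~\ref{rem:Uniform} and the choice of $M$.
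\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Apply Theorem~\ref{thm:Both} in the real setting, and write $\omega=\sigma+\tau$ with $\sigma\in\Sigma$ and $\tau$ a sum of agiforms. Each summand $\mu p^2$ equals $(\sqrt\mu\,p)^2$. This rewriting enlarges the set of exponents only polynomially.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Hilbert}]
For each $\iota\in\{\pm1\}^n$, substitute $X_i=\iota_ie^{x_i}$. Apply Theorem~\ref{thm:Both} in the integral setting, with $g_1=-f$ and $F_1=\sum|a_\alpha|e^{\langle\alpha,x\rangle}$. A monomial is a square times a product of some of the $\iota_iX_i$. Hence, in the ring of Laurent polynomials,
\[
-1\in T(-f,\iota_1X_1,\dots,\iota_nX_n),
\]
and the representation uses polynomially many monomials. We eliminate the signs of $X_n,\dots,X_1$ by $2^n-1$ applications of \eqref{eqn:Split}. This takes boundedly many sums and products, so the number of monomials stays polynomial. The outcome is $-1=\sigma-sf$.
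\end{proof}

\section{On the necessity of circuits and squares}\label{sec:Lower}

We first show that $\tau$ cannot be omitted in Theorem~\ref{thm:Main}, and that $\log d$ cannot be omitted in Theorem~\ref{thm:Hilbert}. For even $d\ge2$, the trinomial $2+2X^d-X$ satisfies the hypothesis of Theorem~\ref{thm:Hilbert} with $\eps=1/3$.

\begin{prop}\label{prop:NeedCircuits}
Let $d\ge2$ be an integer. Assume that $s\cdot(2+2e^{dx}-e^x)=1+\sigma$, where $s$ and $\sigma$ are sums of squares of exponential sums supported on $B\subset\R$. Then $d\le6^{|B|+2}$.
\end{prop}

\begin{proof}
Introduce an unknown $\xi_b$ for each $b\in B$, and unknowns $\alpha$ and $\gamma$ for the exponents $1$ and $d$. Expand both sides without collecting terms. The exponent of each term is then a sum of at most three unknowns. Whenever two terms have the same actual exponent, impose the corresponding linear equation. Every real solution of this homogeneous system gives an identity
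\[
s'\cdot(2+2e^{\gamma x}-e^{\alpha x})=1+\sigma'
\]
with sums of squares $s'$ and $\sigma'$. Since $4-e^x$ takes negative values, no solution has $(\alpha,\gamma)=(1,0)$. So the solution space projects onto the line $\gamma=d\alpha$.

Each equation has integer coefficients whose absolute values sum to at most $6$. By Cramer's rule and Hadamard's inequality, the solution space is spanned by integer vectors with entries at most $6^{|B|+2}$ in absolute value. One of them has $\alpha\ne0$, and then $d\le|\gamma|\le6^{|B|+2}$.
\end{proof}

For the opposite restriction, consider
\[
f_\eps(x)=(e^x-1)^4+\eps\,(e^x+1)^4,\qquad0<\eps\le1 .
\]
It is dominated by $F=2(e^x+1)^4$, and $f_\eps\ge\eps F/2$.

\begin{prop}\label{prop:NeedSquares}
There is an absolute constant $c>0$ with the following property. If $s$ is a posynomial with $k\ge1$ terms and arbitrary real exponents, and if $sf_\eps$ is sonc, then $k\ge c\,\eps^{-1/4}$.
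\end{prop}

\begin{proof}
For a convex function $\varphi\colon\R\to\R$, define a linear functional on exponential sums by $\Lambda(e^{ax})=e^{\varphi(a)}$. It is nonnegative on monomials. It is also nonnegative on agiforms. Indeed, replacing $\varphi$ by its affine interpolant at the two outer exponents can only decrease the value, and it turns $\Lambda$ into a positive multiple of a point evaluation.

Take the union of the intervals $[b,b+4]$ over the exponents $b$ of $s$. Its total length is at most $4k$. On each connected component $[p,q]$, put $\varphi''(a)=\delta(a-p)(q-a)$. Put $\varphi''=0$ elsewhere, and let $\varphi$ vanish far to the left. On each component,
\[
0\le\varphi'\le11\delta k^3,\qquad0\le\varphi''\le4\delta k^2,\qquad|\varphi'''|\le4\delta k,\qquad\varphi''''=-2\delta .
\]
Let $\delta=c_1k^{-4}$ for a small absolute constant $c_1>0$. Then $\varphi(b+4)\le\varphi(b)+1$, and on each component
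\[
e^{-\varphi}(e^\varphi)''''=\varphi''''+4\varphi'\varphi'''+3(\varphi'')^2+6(\varphi')^2\varphi''+(\varphi')^4\le-\delta .
\]
The number $\Lambda(e^{bx}(e^x-1)^4)$ is a fourth difference of $e^\varphi$. So it is a value of $(e^\varphi)''''$ on $[b,b+4]$. Therefore
\[
\Lambda(e^{bx}f_\eps)\le e^{\varphi(b)}(-\delta+48\eps)
\]
for every exponent $b$ of $s$. Since $\Lambda(sf_\eps)\ge0$, we conclude that $48\eps\ge c_1k^{-4}$.
\end{proof}

\begin{thebibliography}{BSSV24}

\bibitem[Art27]{Art27}
E.~Artin, \emph{\"Uber die Zerlegung definiter Funktionen in Quadrate}, Abh. Math. Sem. Univ. Hamburg \textbf{5} (1927).

\bibitem[BGH$^+$26]{BGH26}
A.~Taveira Blomenhofer, S.~Gribling, D.~Henrion, M.~Korda, P.~Kumar, V.~Magron, L.~Slot, L.~F. Vargas, and J.~Vera, \emph{Optimal degree bounds for sum-of-squares representations}, arXiv:2610.24638.

\bibitem[BN19]{BN19}
G.~Binyamini and D.~Novikov, \emph{Complex cellular structures}, Ann. of Math. \textbf{190} (2019).

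\bibitem[BRS09]{BRS09}
F.~Bihan, J.~M. Rojas, and C.~Stella, \emph{Faster real feasibility via circuit discriminants}, arXiv:0901.4400.

\bibitem[BSSV24]{BSSV24}
G.~Blekherman, R.~Sinn, G.~G. Smith, and M.~Velasco, \emph{Nonnegativity certificates on real algebraic surfaces}, arXiv:2409.08834.

\bibitem[Col75]{Col75}
G.~E. Collins, \emph{Quantifier elimination for real closed fields by cylindrical algebraic decomposition}, Lecture Notes in Comput. Sci. \textbf{33}, Springer, 1975.

\bibitem[CS16]{CS16}
V.~Chandrasekaran and P.~Shah, \emph{Relative entropy relaxations for signomial optimization}, SIAM J. Optim. \textbf{26} (2016).

\bibitem[DM22]{DM22}
M.~Dressler and R.~Murray, \emph{Algebraic perspectives on signomial optimization}, SIAM J. Appl. Algebra Geom. \textbf{6} (2022).

\bibitem[DW26]{DW26}
M.~Dressler and Q.~Wang, \emph{A bounded degree SOS plus SONC hierarchy for polynomial optimization}, arXiv:2609.25954.

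\bibitem[FdW19]{FdW19}
J.~Forsg{\aa}rd and T.~de Wolff, \emph{The algebraic boundary of the sonc-cone}, arXiv:1905.04776.

\bibitem[FF21]{FF21}
K.~Fang and H.~Fawzi, \emph{The sum-of-squares hierarchy on the sphere and applications in quantum information theory}, Math. Program. \textbf{190} (2021).

\bibitem[IdW16]{IdW16}
S.~Iliman and T.~de Wolff, \emph{Amoebas, nonnegative polynomials and sums of squares supported on circuits}, Res. Math. Sci. \textbf{3} (2016).

\bibitem[LLL82]{LLL82}
A.~K. Lenstra, H.~W. Lenstra, and L.~Lov\'asz, \emph{Factoring polynomials with rational coefficients}, Math. Ann. \textbf{261} (1982).

\bibitem[LPR20]{LPR20}
H.~Lombardi, D.~Perrucci, and M.-F. Roy, \emph{An elementary recursive bound for effective Positivstellensatz and Hilbert's 17th problem}, Mem. Amer. Math. Soc. \textbf{263} (2020).

\bibitem[MCW21]{MCW21}
R.~Murray, V.~Chandrasekaran, and A.~Wierman, \emph{Signomial and polynomial optimization via relative entropy and partial dualization}, Math. Program. Comput. \textbf{13} (2021).

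\bibitem[New64]{New64}
D.~J. Newman, \emph{Rational approximation to $|x|$}, Michigan Math. J. \textbf{11} (1964).

\bibitem[Rez89]{Rez89}
B.~Reznick, \emph{Forms derived from the arithmetic-geometric inequality}, Math. Ann. \textbf{283} (1989).

\bibitem[Rez95]{Rez95}
B.~Reznick, \emph{Uniform denominators in Hilbert's seventeenth problem}, Math. Z. \textbf{220} (1995).

\bibitem[WM20]{WM20}
J.~Wang and V.~Magron, \emph{A second order cone characterization for sums of nonnegative circuits}, Proceedings of ISSAC 2020, ACM, 2020.

\end{thebibliography}

\end{document}
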